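# Virtual realizability of tropical curves in residue characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a trivalent parametrized tropical curve in $\mathbb R^n$, of any genus and possibly superabundant. We prove that, in residue characteristic zero, some finite unramified cover of $\Gamma$ is the tropicalization of a map from a Mumford curve, once its weights are rescaled and its legs are split. In particular, a positive multiple of $\Gamma$ is realizable. For arbitrary valence, we deduce that realizable tropical curves are dense. The proof uses plumbing over Artin rings, polynomial conservation laws on trees, and a positivity theorem for modules over Laurent polynomial rings.

## 1. Introduction

Let $K$ be an algebraically closed field with a non-trivial real valuation of residue characteristic zero, for instance the field of complex Puiseux series. Let $\mathbb T=\mathbb G_m^n$. An algebraic curve in $\mathbb T$ tropicalizes to a balanced weighted graph in $\mathbb R^n$, and the realizability problem asks which graphs arise.

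Yu [Yu] proved that the realizable curves of bounded genus and degree in a Clemens polytope form a compact polyhedral set; see [Ra2] for toric targets. Not every tropical curve is realizable, as Mikhalkin's spatial cubic of genus one shows [Mi2]. We ask which obstructions survive when the genus and the degree are allowed to grow. Informally, the answer is as follows:

1. For a trivalent tropical curve, every obstruction disappears on a finite cover.
2. Every tropical curve is a limit of realizable ones.

In the precise statements, lengths and coordinates of vertices lie in the value group.

**Theorem** (Theorem 2.2). *Assume that $K$ is complete. Every trivalent parametrized tropical curve in $\mathbb R^n$ has a finite unramified cover which, after a dilation and a splitting of its legs, is realized by a map from a punctured Mumford curve to $\mathbb T$.*

These operations preserve the image in $\mathbb R^n$ and multiply all its weights by one integer.

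**Corollary** (Corollary 2.3). *The cycle of every non-constant trivalent tropical curve has a positive multiple which is the tropicalization of an irreducible curve over $K$.*

So balancing is the only condition for a connected trivalent rational graph to be the support of a tropicalization.

**Theorem** (Theorem 8.1). *Let $\Gamma$ be a tropical curve of arbitrary valence. There are $a_1,\dots,a_r\in\mathbb Z^n$ such that, for all small $\delta>0$ in the value group, a positive multiple of $\sum_j(\Gamma+\delta a_j)$ agrees with the tropicalization of an effective algebraic cycle outside an $O(\delta)$-neighborhood of the vertices.*

The expected dimension of a space of genus $g$ maps with $l$ legs is $(n-3)(1-g)+l$. For $n\ge4$, the equations coming from a region without legs are therefore overdetermined, and they remain so on every cover. Pulling back along a cover of algebraic curves does not help either, because the trace shows that obstruction classes survive.

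Instead, we assemble a new curve from many translated pairs of pants. The numbers of copies are the coefficients of Laurent polynomials, and the gluing conditions are linear equations in these polynomials. The main task is to find a solution with non-negative coefficients. This gives a realization to any prescribed finite order, and moving the ends of the curve removes the remaining error.

**Discussions and related works.** Realizability is known for plane curves [Mi1], in genus zero [NS], and for large classes of non-superabundant curves [Ty, CFPU]. Genus one is governed by well-spacedness [Sp, RSW]; see also [CK]. Obstructions and partial lifting results in higher genus appear in [Ka, Ni, Ko, LNR]. Ranganathan [Ra1] removes all obstructions by replacing the target with its Artin fan, whereas we keep the torus. In higher dimension, even set-theoretic realizability can fail [YuJ].

In genus one, the double cover of the cycle duplicates every branch, as well-spacedness requires. This observation suggested our theorem. Building a finite cover from weighted local pieces is the method of Leighton [Le] and of Kahn and Markovic [KM]. Our positivity criterion is due to Einsiedler, Mouat and Tuncel [EMT], and Dong [Do] uses a generalization of it to construct closed walks in metabelian groups. Our plumbing parameters are Fock's shear coordinates [Fo]. The piecewise linear function of a differential, used in Section 7, also underlies [Ka].

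We do not prove exact realizability for vertices of higher valence, and we do not bound the degree of the cover.

**Outline of the paper.** Section 2 states the main theorem. Section 3 formulates the gluing problem to finite order, and Section 4 reduces it to local problems indexed by real characters. Sections 5 and 6 solve these local problems. Section 7 passes from finite order to an algebraic curve. Section 8 treats arbitrary valence.

## 2. Basic settings

Let $V$ be the value group of $K$ and put $|\cdot|=e^{-\operatorname{val}}$. Fix a splitting $a\mapsto t^a$ of the valuation and an embedding $\mathbb Q(i)\subset K$. Put $N=\mathbb Z^n$.

A graph has vertices, bounded *edges* and unbounded *legs*. A *flag* is a half-edge or a leg at a vertex. If $h$ is a flag at $v$ on an edge, then $\bar h$ is the opposite flag and $\bar v$ is its vertex.

**Definition 2.1.** A *parametrized tropical curve* is a finite connected graph $\Gamma$ with lengths $\ell_e\in V_{>0}$, points $p(v)\in N\otimes V$ and slopes $w_h\in N$, such that
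$$w_{\bar h}=-w_h,\qquad \sum_{h\ni v}w_h=0,\qquad p(\bar v)=p(v)+\ell_ew_h .$$
Slopes may vanish. We write $[\Gamma]$ for the weighted image in $\mathbb R^n$.

A finite topological cover of $\Gamma$ inherits these data. *Dilation* by $k$ multiplies the slopes by $k$ and divides the lengths by $k$. To *split* a leg of slope $w$ is to replace it by a balanced tree whose outward slopes are positive multiples of $w$. A map $f$ from a punctured curve to $\mathbb T$ *realizes* $\Gamma$ if $\operatorname{val}\circ f$, restricted to a skeleton, is the given map $\Gamma\to\mathbb R^n$.

**Theorem 2.2.** *Let $K$ be complete and let $\Gamma$ be trivalent. For every sufficiently large even integer $k$, there is a finite connected cover $\Gamma'\to\Gamma$ whose dilation by $k$, after a splitting of its legs, is realized by a map from a punctured Mumford curve.*

**Corollary 2.3.** *Let $\Gamma$ be trivalent with $[\Gamma]\neq0$, and let $K$ be complete or not. Some irreducible curve $Y\subset\mathbb T$ tropicalizes to a positive rational multiple of $[\Gamma]$.*

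*Proof.* Over the completion, let $Y$ be the closure of the image of the map $f$ in Theorem 2.2. The multiplicity formulas of [BPR] give
$$\deg(f)\operatorname{Trop}(Y)=k\deg(\Gamma'/\Gamma)\,[\Gamma].$$
The existence of an irreducible curve of given degree and given tropicalization is a first-order statement. It descends to $K$ by the model completeness of algebraically closed non-trivially valued fields [Ro]. ∎

## 3. Pairs of pants over an Artin ring

In this section, we formulate the gluing problem to finite order. For the sake of an induction, we allow extra data on the legs.

Let $\Lambda\subset\mathbb Q(i)^*$ be generated by $2$, $3$ and $(3+4i)/5$. It is free abelian and Euclidean dense in $\mathbb C^*$. An *Artin ring* will be a finite-dimensional local $\mathbb Q(i)$-algebra $(A,\mathfrak n)$ with residue field $\mathbb Q(i)$. Fix $\rho$ with $\mathfrak n^\rho=0$, and put
$$U=\Lambda\times(1+\mathfrak n)\subset A^*,\qquad \log\colon U\to\Theta=(\Lambda\otimes\mathbb Q)\oplus\mathfrak n .$$
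A subscript $\mathbb R$ means $\otimes_{\mathbb Q}\mathbb R$.

A *tail* is a polynomial $T(x)=\sum_{j\ge1}r_jx^j$ with $r_j\in N\otimes\mathfrak n^j$. Let $B$ be the group of substitutions $x\mapsto ux+c$ with $u\in U$ and $c\in A$. It acts on tails by $T\mapsto T(ux+c)-T(c)$.

Unless we say "Euclidean", a real vector space carries the topology whose closed sets are the common zero sets of real-analytic functions. Products and polynomial images of irreducible sets are irreducible. A set whose Euclidean closure has an interior point is dense and irreducible.

**Definition 3.1.** A *system* over $A$ consists of:

1. a finite trivalent graph $\Gamma$ without loops, possibly disconnected, with a cyclic order $h,h^+,h^-$ at each vertex;
2. slopes $w_h\in N$ with $w_{\bar h}=-w_h$ and $\sum_{h\ni v}w_h=0$;
3. an element $\tau_e\in\mathfrak n$ for each edge;
4. an irreducible $B$-stable set $R_h$ of tails for each leg $h$.

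The tails in $R_h$ are *allowed*. The tails in its closure are *admissible*.

To explain the next definitions, attach to each vertex a projective line with three punctures. Let $z_h$ be the coordinate equal to $0,1,\infty$ at $h,h^+,h^-$. Consider the map
$$z_h^{w_h}(1-z_h)^{w_{h^+}}\exp\Big(y+\sum_{h'\ni v}T_{h'}(1/z_{h'})\Big).\tag{3.1}$$
Up to signs, it does not depend on $h$. Near $h$, with $z=z_h$, it equals
$$z^{w_h}\exp\big(y+T_{h^-}(1)+T_h(1/z)+E_h(z)\big),$$
where
$$E_h(z)=w_{h^+}\log(1-z)+T_{h^+}\Big(\frac z{z-1}\Big)+T_{h^-}(1-z)-T_{h^-}(1).\tag{3.2}$$
Equations (3.3) and (3.4) below say that such maps agree on the annuli $z_hz_{\bar h}=q_e$, up to signs and powers of $\tau_e$.

Let $\widetilde\Gamma$ be the union of the universal covers of the components of $\Gamma$. A *configuration* assigns a *letter* $u_e\in U$ to each edge of $\widetilde\Gamma$ and an admissible tail $T_h$ to each leg. It is *allowed* if these tails are allowed. Put $q_e=\tau_eu_e$. The equations
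$$T_{\bar h}(x)=E_h(q_ex)\tag{3.3}$$
determine unique tails on the remaining flags, because $\mathfrak n$ is nilpotent.

The *branch* at $h$ is the edge or leg containing $h$, together with everything beyond it. A datum is *near* $v$ if it is attached to a vertex within distance $\rho$ of $v$. The tail $T_h$ depends only on the data of the branch at $h$ near its root.

For a flag on an edge, define the *offset*
$$o(h)=T_{h^-}(1)+\tfrac12w_h\otimes\log u_e.$$
The *positions* $y(v)$ are defined, up to a common translation, by
$$y(v)+o(h)=y(\bar v)+o(\bar h).\tag{3.4}$$
We denote this common value by $y_h$. Offsets lie in
$$G=\Big(\sum_{h\text{ on an edge}}w_h\otimes\Lambda\otimes\mathbb Q\Big)\oplus L,$$
where $L\subset N\otimes\mathfrak n$ is the $A$-module generated by all $w_h\otimes\mathfrak n$ and all coefficients of allowed tails.

The *piece* at a vertex records its image in $\Gamma$, its three tails and the letters on its edges. The *port* of an edge records its image in $\Gamma$, its letter and its two tails. By (3.3), either adjacent piece determines the port.

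Choose signs $\epsilon_h=-\epsilon_{\bar h}$ on $\Gamma$, and write $X^y$ for the monomials of $\mathbb R[G]$. The boundary of a piece $\mathfrak p$ is
$$\partial\mathfrak p=\sum_{h\text{ on an edge}}\epsilon_hX^{o(h)}\,[\text{port of }h],$$
in the free $\mathbb R[G]$-module on the ports. For a finite subtree $\beta$ of a configuration, put $\partial\beta=\sum_{v\in\beta}X^{y(v)}\partial\mathfrak p_v$. Only the edges leaving $\beta$ contribute.

**Definition 3.2.** An *alphabet* $\mathcal W$ gives a finite non-empty set of letters for each edge of $\Gamma$, and a finite non-empty set of allowed tails for each leg. A *$\mathcal W$-piece* is a piece of a configuration with all data in $\mathcal W$. A *$\mathcal W$-block* is a finite subtree of a configuration whose data near the endpoints of the edges leaving the subtree lie in $\mathcal W$.

There are finitely many $\mathcal W$-pieces, and each is a $\mathcal W$-block. An element of $\mathbb R[G]$ is *positive* if it is non-zero and has non-negative coefficients.

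**Theorem 3.3.** *Every system has an alphabet $\mathcal W$ such that each $\mathcal W$-block $\beta$ satisfies a relation*
$$f\,\partial\beta+\sum_{\mathcal W\text{-pieces }\mathfrak p}g_{\mathfrak p}\,\partial\mathfrak p=0\tag{3.5}$$
*with $f$ positive and each $g_{\mathfrak p}$ positive or zero.*

**Corollary 3.4.** *If $\Gamma$ is connected, then some finite connected cover of $\Gamma$ carries letters, tails and positions satisfying (3.3) and (3.4), with allowed tails on the legs.*

*Proof.* Take $\beta$ to be a piece. For fixed supports, (3.5) is a rational linear system in the coefficients. So we may assume that they are integers. They prescribe a number of copies of each piece at each position. The relation says that the flags of these copies can be paired with opposite flags having the same port and the same $y_h$. Glue them and take a connected component. ∎

We will need two facts about tails.

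**Lemma 3.5.** *Let $T$ be the tail of a branch with first edge $e$. Then $T(ux+c)-T(c)$ is the tail of a branch obtained as follows. Multiply $u_e$ by $u$, multiply all letters by elements of $1+q_eA$, and apply to the legs substitutions congruent to the identity modulo $q_e$. These changes are polynomial in the data.*

*Proof.* This is clear for $c=0$. We use descending induction on the power of $\mathfrak n$ containing $c$. Put $\varepsilon=q_ec$, $\varphi(z)=\varepsilon+(1-\varepsilon)z$ and $q'=q_eu/(1-\varepsilon)$. If $T(x)=E_h(q_ex)$, then $T(ux+c)=E_h(\varphi(q'x))$.

Substitute $\varphi$ in (3.2). The logarithm changes by a constant. The tails $T_{h^-}$ and $T_{h^+}$ undergo the substitutions $x\mapsto(1-\varepsilon)x$ and $x\mapsto(x-\varepsilon)/(1-\varepsilon)$. The induction applies to both. ∎

Write $u_e=\lambda_es_e$ with $\lambda_e\in\Lambda$ and $s_e\in1+\mathfrak n$. Fix a monomial order on the variables $\lambda_e,\bar\lambda_e$.

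**Lemma 3.6.** *Regard a real polynomial in the tail of a branch as a polynomial in the $\lambda_e,\bar\lambda_e$, whose coefficients are functions of the $s_e$ and of the admissible leg tails. If it is non-zero, then in its lowest monomial the exponents of $\lambda_e$ and of $\bar\lambda_e$ do not increase as $e$ moves away from the root.*

*The same holds for several disjoint branches, in the presence of further variables, and with some $\lambda_e$ set to zero.*

*Proof.* Modify (3.2) by replacing its last two terms with $T_{h^-}(-z)$. The coefficient of $z^j$ then involves only coefficients of $T_{h^\pm}$ of index at most $j$. So for the modified recursion, every monomial has the stated property.

Apply Lemma 3.5 to $T_{h^-}(x+1)-T_{h^-}(1)$, and continue outward from the root. This writes the true tail as the modified tail of new data. The new data have the same $\lambda_e$, remain admissible, and depend polynomially on the old data. Modulo the $\lambda_e$, the change fixes the $s_e$ and applies a fixed element of $B$ to each leg. It therefore preserves the lowest monomial with non-zero coefficient. ∎

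## 4. Closing via positive Laurent polynomials

In this section, we reduce Theorem 3.3 to a local statement.

Put $G^\vee=\operatorname{Hom}(G,\mathbb R)$. Compactify it to a ball $\overline{G^\vee}$ by adding a point $\infty\xi$ for each ray $\mathbb R_{>0}\xi$. Let $f=\sum f_yX^y$. We call $f$ *$\xi$-positive* if $\sum f_ye^{\xi(y)}>0$. We call it *$\infty\xi$-positive* if its initial form, the sum of its terms with maximal $\xi(y)$, is positive.

**Theorem 4.1** ([EMT, Theorem 1.3]). *Let $M$ be a submodule of $\mathbb R[\mathbb Z^d]^r$. Suppose that for every point $z$, finite or infinite, $M$ has an element whose coordinates are all $z$-positive. Then $M$ has an element whose coordinates are all positive.*

A *$z$-relation* is a relation (3.5) in which $f$ is $z$-positive and each $g_{\mathfrak p}$ is $z$-positive or zero. We say that $\mathcal W$ *closes on* $\Omega\subset\overline{G^\vee}$ if every $\mathcal W$-block has a $z$-relation for every $z\in\Omega$, with exponents in a finitely generated group independent of $z$.

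**Lemma 4.2.** *If $\mathcal W_0\subset\mathcal W$, then every $\mathcal W$-block becomes a $\mathcal W_0$-block after adding $\mathcal W$-pieces. Hence closing on $\Omega$, and the conclusion of Theorem 3.3, persist when the alphabet is enlarged.*

*Proof.* Replace all data which are not near the block by data from $\mathcal W_0$. The pieces of the block do not change, and all other pieces are $\mathcal W$-pieces. Take a large subtree. ∎

**Lemma 4.3.** *Theorem 3.3 holds for a system if every point of $\overline{G^\vee}$ has a neighborhood on which some alphabet closes.*

*Proof.* By compactness and Lemma 4.2, one alphabet $\mathcal W$ closes everywhere. Given $\beta$ and $z$, add the $z$-relations for $\beta$ and for all $\mathcal W$-pieces. Every coefficient of the sum is $z$-positive. Apply Theorem 4.1 to the module of relations. ∎

## 5. Conservation laws

In this section, every vertex has at most one leg, and $\xi\in G^\vee$ vanishes on $L$. Our goal is the following.

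**Proposition 5.1.** *Some alphabet closes on a neighborhood of the finite point $\xi$.*

Call a flag *horizontal* if $\xi(w_h\otimes\Lambda)=0$. Let $H$ be the subgraph spanned by the vertices with three horizontal flags. By balancing, every other vertex has at most one horizontal flag. We write $Z$ for a component of the preimage of $H$ in $\widetilde\Gamma$. The function $\xi(y(v))$ has a constant value $\xi(Z)$ on $Z$.

Fix *standard data*: the letter $1$ on every edge, and one allowed tail on each leg of $\Gamma$. They form an alphabet $\mathcal W_0$, with one port for each edge. In this section, "block" means $\mathcal W_0$-block.

A *law* is a family of real polynomials $P_h$ on $G_{\mathbb R}$, indexed by the flags of $\Gamma$, with $P_{\bar h}=-P_h$ on edges and $P_h=0$ on legs. Its *flux* out of a block is
$$\Phi(\beta)=\sum_{h\text{ leaving }\beta}P_h(y_h)\,e^{\xi(y_h)} .$$
Let $\Phi_Z(\beta)$ be the sum of $P_h(y_h)$ over the flags leaving $\beta$ which lie on edges of $Z$.

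**Proposition 5.2.** *Suppose that for every allowed block, $\Phi(\beta)\ge0$, and translating the positions by $y$ multiplies $\Phi(\beta)$ by $e^{\xi(y)}$. Then $P_h=0$ off the edges of $H$, and $\Phi_Z(\beta)=0$ for every block and every $Z$.*

We argue by induction on the degree of $P$. The directional derivatives of $P$ have zero flux out of allowed blocks, so they satisfy the conclusion. Thus $P_h$ is a constant $\phi_h$ off the edges of $H$, and **each $\Phi_Z(\beta)$ is invariant under translation**. Put $\phi_h=0$ on the edges of $H$. Then
$$\Phi(\beta)=\sum_Ze^{\xi(Z)}\Phi_Z(\beta)+\sum_{h\text{ leaving }\beta}\phi_he^{\xi(y_h)}.\tag{5.1}$$

Call a flag at a vertex of $Z$ an *input* if it is not on an edge of $Z$. On a leg, we introduce a variable $\lambda$ by replacing $T(x)$ with $T(\lambda x)$. So every edge and every input has a scaling variable $\lambda$.

The quantity $\Phi_Z(\beta)$ is a polynomial in the $\lambda,\bar\lambda$, the $\theta_e=\log u_e$ and the leg tails. Distinct characters of a lattice are linearly independent over the polynomial functions. Hence polynomial identities remain true when we treat $\lambda_e\in\mathbb C$ and $\theta_e\in\Theta_{\mathbb R}$ as independent variables. In particular, we may put $\lambda_e=0$, and then no tail crosses $e$.

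For $v\in H$, let $\Phi_v$ be the value of $\Phi_Z$ on the standard piece at $v$. Put $\Phi_v=0$ for the other vertices.

For a flag $h$ on an edge of $H$, the *collar* of $h$ is the part of $Z$ beyond $h$ up to depth $2\rho+2$. We give it standard data, except that $\lambda=0$ on the edge of $h$. Let $\widetilde P_h(y)$ be the sum of the $P_{h'}(y_{h'})$ over the flags of edges of $Z$ at its outer boundary, computed with $y_h=y$, minus the sum of the $\Phi_v$ over its vertices. Put $\widetilde P_h=0$ on inputs.

Let $S\subset Z$ be a finite subtree, with $\lambda=0$ and $\theta=0$ on the edges of $Z$ leaving it. Attaching collars shows that
$$\widetilde\Phi(S)=\sum_{h\text{ leaving }S}\widetilde P_h(y_h)$$
is invariant under translation. Gluing two collars shows that $\widetilde P_h(y)+\widetilde P_{\bar h}(y+w_h\otimes\theta)$ does not depend on $y$. This expression is therefore affine in $\theta$.

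Let $\mathcal Q$ be the set of iterated directional derivatives of $\widetilde P$ of order at least one. Every $Q\in\mathcal Q$ satisfies
$$\sum_{h\text{ leaving }S}Q_h(y_h)=0\quad\text{for all }S,\tag{5.2}$$
$$Q_{\bar h}=-Q_h,\qquad\sum_{h\ni v}Q_h=0,\qquad Q_h\text{ is invariant under }w_h\otimes\Theta_{\mathbb R}.\tag{5.3}$$

Since (3.2) is affine in the tails, each tail in $Z$ is a sum of contributions of *sources*. A source is a directed path $v_0,\dots,v_m$ in $Z$ with one of two origins:

- the logarithmic term of $E_h$, where $m\ge1$ and $h$ is the first flag of the path; we then call the source a *dipole*, with *label* $b=h^+$;
- the tail of an input at $v_0$, where $m\ge0$.

Suppose that the source enters $v_m$ through the flag $h'$. Its *mark* is $(h')^+$, and its *value* $\eta$ is its contribution to $T_{h'}(1)$. The source translates everything beyond its mark by $\eta$.

The value is a holomorphic polynomial in the variables $\lambda$ of the path and of the input, and it is divisible by each of them. For a dipole, it lies in $w_b\otimes\mathfrak n_{\mathbb R}$.

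**Lemma 5.3.** *Let $Q\in\mathcal Q$, and let $\eta$ be a value of a source. If the source is a dipole, assume that $Q_b$ is constant. Then $\partial_\eta Q_h=0$ for all flags $h$ at $v_0,\dots,v_m$.*

*Proof.* Let $\eta_j$ and $a_j$ be the value and the mark of the source truncated at $v_j$. Let $V_j$ be the real span of all possible $\eta_j$. For a dipole, put $V_0=w_b\otimes\mathfrak n_{\mathbb R}$.

Rescaling the last letter, or the input, replaces $\eta_j=\sum r_l$ by $\sum u^lr_l$. So $V_j$ is the $A_{\mathbb R}$-module generated by all the coefficients $r_l$. Hence $V_{j+1}\subset V_j$.

We show by induction on $m$ that the $Q_h$ at $v_m$ are invariant under $V_m$. For a dipole at $v_0$, the two flags other than $b$ carry opposite polynomials up to a constant. By (5.3), both are invariant in the directions of both slopes. They are thus invariant under $V_0$.

For the remaining cases, apply (5.2) to the path $S=\{v_0,\dots,v_m\}$, with all other inputs scaled to zero. Compare the first scaling variable of the source with the value zero. There are two changes. First, the flags beyond $a_j$ move by $\eta_j$. Second, for a dipole, the sources arriving at $v_0$ move the flag $b$. The latter change has no effect, since $Q_b$ is constant.

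Let $j<m$. If $a_j$ is off the path, its translation has no effect by induction. If $a_j$ is on the path, we can instead translate all boundary flags by $\eta_j$, because those before $a_j$ carry $V_j$-invariant polynomials. A common translation preserves (5.2). Only the translation of $a_m$ remains, so $Q_{a_m}$ is invariant under $\eta_m$.

The entering flag at $v_m$ carries a $V_m$-invariant polynomial, either by induction or because it is an input. The third flag follows from (5.3). ∎

Write $\widetilde\Phi(S)=\Phi^0(S)+\Phi^+(S)$, where $\Phi^0(S)$ is the value when all $\lambda$ vanish. Summing over vertices shows that
$$\Phi^0(S)=\text{constant}+\sum_{e\subset S}\kappa_e(\theta_e),$$
with linear forms $\kappa_e$ which depend only on the image of $e$ in $H$.

**Lemma 5.4.** *The mean of $\Phi^+(S)$ is zero when the variables $\lambda$ of the edges and inputs of $S$ are rotated independently, the $\theta_e$ being fixed.*

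*Proof.* Let $y^0$ be the positions when all $\lambda$ vanish. Taylor expansion at $y^0$ writes $\Phi^+(S)$ as a sum over tuples of $d\ge1$ sources. Up to the factor $1/d!$, the term of a tuple is
$$\sum Q_h(y_h^0),\qquad Q=\partial_{\eta_1}\cdots\partial_{\eta_d}\widetilde P,$$
summed over the boundary flags which lie beyond all $d$ marks.

If the first edge of some dipole in the tuple is used by no other member, then the term has mean zero under rotation of that edge. The mean is also zero if $d=1$. We claim that every remaining term vanishes identically.

By (5.3), the numbers $Q_h(y_h^0)$ form a flow. So the term is a sum of values of $Q_a$, where $a$ runs over the marks bounding the intersection of the $d$ half-trees. Fix such a mark $a$, belonging to a member $s_0$. All members of the tuple are directed toward $a$.

We construct a chain $s_0,s_1,\dots$. If $s_j$ is a dipole, choose another member which uses its first edge. It does so in the same direction. Stop if this member is a dipole $s'$ with the same first edge. Otherwise call it $s_{j+1}$, and note that it passes through the initial vertex of $s_j$. We also stop when $s_j$ comes from an input. The chain moves away from $a$, so its members are distinct and it ends at some $s_r$. Let $\eta^{(j)}$ be the value of $s_j$.

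Suppose that $s_r$ comes from an input. Lemma 5.3, applied to the first derivatives of $\widetilde P$, shows that $\partial_{\eta^{(r)}}\widetilde P$ is constant on all flags along $s_r$.

Suppose instead that we stopped at a dipole $s'$, with value $\eta'$. It has the same label $b$ as $s_r$. By (5.3), $\partial_{\eta'}\widetilde P_b$ is constant. So Lemma 5.3 shows that $\partial_{\eta^{(r)}}\partial_{\eta'}\widetilde P$ vanishes along $s_r$.

In both cases, the label of $s_{j-1}$ is a flag along $s_j$. We can therefore apply Lemma 5.3 successively to $s_{r-1},\dots,s_0$, and we obtain $Q_a=0$. If $r=0$ and $s_0$ comes from an input, the chain gives only a constant, which is killed by a further derivative because $d\ge2$. ∎

**Lemma 5.5.** *Let $D\subset\widetilde\Gamma$ be a finite subtree. Its* moat *is the set of scaling variables at the vertices over $H$ which lie outside $D$ and within distance $\rho+1$ of it. If the moat is zero, then $\Phi^+(Z\cap D)=0$ for every $Z$.*

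*Proof.* Call *active* the scaling variables at vertices of $D$ over $H$ which are not in the moat. Active and moat variables are horizontal, so they do not affect the exponentials in (5.1). Fix allowed values of the other data near $D$, use standard data farther out, and take a large block.

When the moat is zero, the flux of this block is
$$\Psi=\sum_Ze^{\xi(Z)}\Phi^+(Z\cap D)$$
plus a polynomial in the $\theta_e$ which does not involve the active $\lambda$. Indeed, no tail depending on an active $\lambda$ reaches a vertex over $H$ outside $D$. Moreover, the part of $Z$ beyond a flag $h$ leaving $Z\cap D$ contributes $\widetilde P_h(y_h)$ plus a term independent of $y_h$, as we see by gluing it to the collar of $\bar h$.

*Step 1. We show that $\Psi=0$.* By Lemma 5.4, $\Psi$ has mean zero under rotation of the active variables. Suppose that it is non-zero.

Choose a general tuple $\mu$ of elements of $\Lambda$ of modulus greater than one, and put $\lambda=\mu^m\nu$ on the active variables. Sort the terms first by their degrees in the $|\lambda_e|$ and then by their degree in the logarithms. We get
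$$\Psi=M^mm^d\Big(\psi\big((\mu/|\mu|)^m\nu\big)+o(1)\Big),$$
where $M>1$ and $\psi$ is a non-zero polynomial of mean zero.

By density, we can choose $\nu$ with entries in $\Lambda$ and $\psi(\nu)<0$. Let $m\to\infty$ along a sequence with $(\mu/|\mu|)^m\to1$. Give the moat variables the value $2^{-cm}$, for a large fixed integer $c$. These are allowed blocks, and their flux differs from $\Psi$ by a quantity of polynomial growth in $m$. So the flux tends to $-\infty$, a contradiction.

Thus $\Psi=0$ for allowed data, and hence for admissible data.

*Step 2. We separate the components.* Regard $\Psi$ as a function of all edge variables outside the moat. Each $e^{\xi(Z)}$ is a character in the non-horizontal $\lambda_e$. Group these characters modulo Laurent monomials in $\lambda,\bar\lambda$, and use the independence of characters.

If some $\Phi^+(Z\cap D)$ is non-zero, the lowest terms in its group must cancel. So there are $Z\ne Z'$ such that
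$$e^{\xi(Z)}m_Z=e^{\xi(Z')}m_{Z'},$$
where $m_Z$ and $m_{Z'}$ are the lowest monomials of $\Phi^+(Z\cap D)$ and $\Phi^+(Z'\cap D)$.

Consider the path from $Z$ to $Z'$. Its first and last edges are horizontal, so the exponents of $m_Z$ and $m_{Z'}$ agree there. Now $\Phi^+(Z\cap D)$ depends on the data outside $Z$ only through the input tails. By Lemma 3.6, the exponents of $m_Z$ do not increase along the path, while those of $m_{Z'}$ do not decrease. Hence they agree along the whole path.

But the path contains a non-horizontal edge, and $e^{\xi(Z)-\xi(Z')}$ depends non-trivially on its letter. This is a contradiction. ∎

*Proof of Proposition 5.2.* Compare a block $\beta$ with the standard configuration on the same subtree. By translation invariance, the difference of their values of $\Phi_Z$ does not change if we attach the same blocks to both. We may therefore surround both by a zero moat. Lemma 5.5 gives
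$$\Phi_Z(\beta)=\sum_{v\in\beta\cap Z}\Phi_v+\sum_{e\subset\beta\cap Z}\kappa_e(\theta_e).$$
Varying one letter in (5.1) shows that $\kappa_e=0$.

This identity persists when some $\lambda$ vanish. So $\sum_{h\ni v}\widetilde P_h=\Phi_v$ and $\widetilde P_h+\widetilde P_{\bar h}=0$. Consequently $\sum_{v\in\Gamma}\Phi_v=0$.

The standard piece at $v$ has flux $\Phi_v+\sum_{h\ni v}\phi_h\ge0$. These numbers sum to zero over $\Gamma$, so they all vanish. Equation (5.1) becomes
$$\Phi(\beta)=-\sum_{\text{edges }\{h,\bar h\}\subset\beta}\phi_h\big(e^{\xi(y(v))}-e^{\xi(y(\bar v))}\big).$$
Varying one non-horizontal letter gives $\phi_h=0$ on its edge. At a vertex outside $H$, the relation $\sum\phi_h=0$ then gives the vanishing on the remaining flag. Hence all $\phi_h$ and all $\Phi_v$ vanish. ∎

*Proof of Proposition 5.1.* View $X^y$ as the entire function $e^{\xi'(y)}$ of $\xi'\in G^\vee\otimes\mathbb C$. An increasing sequence of coherent subsheaves of a coherent analytic sheaf is stationary on compact sets [De, Ch. II, §3]. So there is a finite set $\mathcal B$ of allowed blocks whose boundaries generate those of all allowed blocks on a neighborhood of $\xi$.

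Let $M$ be the module that they generate over the real power series ring at $\xi$, and let $\mathfrak m$ be the maximal ideal. By the Artin–Rees lemma, a linear form on $M/\mathfrak mM$ extends to a linear form of finite order on the ambient free module. Such a form is the flux of a law. Its vanishing on $\mathfrak mM$ gives the translation hypothesis of Proposition 5.2.

Hence no non-zero linear form on $M/\mathfrak mM$ is non-negative on all allowed blocks. So these blocks positively span $M/\mathfrak mM$. After enlarging $\mathcal B$, we find $\sum_{\beta\in\mathcal B}a_\beta\partial\beta\in\mathfrak mM$ with all $a_\beta>0$. By flatness of completion, there is a Laurent polynomial relation among the $\partial\beta$ whose coefficients take the values $a_\beta$ at $\xi$. They remain $\xi'$-positive for real $\xi'$ near $\xi$.

Fix such a $\xi'$. Consider a linear form of finite order at $\xi'$ which kills the module generated by $\mathcal B$. It kills all translates of allowed blocks. Its value on a block is real-analytic in the leg tails, so it kills all blocks.

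Thus the boundary of every block lies in the completed module generated by $\mathcal B$. By faithful flatness, it lies in the localized module, over any lattice which spans $G$ and contains the offsets involved. Adding a large multiple of the relation above gives a $\xi'$-relation. We conclude by Lemma 4.2, taking an alphabet which contains $\mathcal W_0$ and the data of $\mathcal B$. ∎

## 6. Cutting along descending edges

In this section, we treat the remaining points of $\overline{G^\vee}$ and prove Theorem 3.3. We cut some edges, close the rest of the graph by induction, and arrange that $\xi$ decreases across every new cut. The resulting geometric series converges.

**Proposition 6.1.** *Assume that every vertex has at most one leg, and that Theorem 3.3 holds for all systems with fewer edges, over all Artin rings. Let $z$ be a point $\infty\xi$, or a finite point $\xi$ with $\xi(L)\ne0$. Then some alphabet closes on a neighborhood of $z$.*

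*Proof. Step 1. Gates.* We choose edges called *gates*, a smaller graph $\Gamma^\circ$, and a class of *formal configurations*.

*Case I: $\xi(L)=0$.* The gates are the non-horizontal edges, and $\Gamma^\circ=H$. Put $A'=A$. Formal configurations are ordinary ones. A gate crossed from the flag $h$ *descends* if $\xi(w_h\otimes\log u_e)<0$.

Otherwise, let $j\ge0$ be maximal with $\xi(\mathfrak n^jL)\ne0$. Let $\sigma$ be an indeterminate. Let $A'\subset A[\sigma]$ be generated by $A$ and the $\sigma^l\mathfrak n^{j+2}$ with $1\le l\le\rho$. This is an Artin ring, with its own $\mathfrak n',U',B'$. A formal configuration has letters in $U'$, and leg tails which are $B'$-transforms of admissible tails, with the following exception.

*Case II: $\xi(w_h\otimes\mathfrak n^{j+1})\ne0$ for a flag $h$ on an edge $e$.* The gate is $e$, and $\Gamma^\circ$ is obtained by cutting $e$. The letters over $e$ have the form $u(1+\sigma s)$, with $u\in U'$ and $s\in\mathfrak n^{j+1}$.

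*Case III: otherwise.* Some leg $h$ has an allowed tail with a coefficient $r$ such that $\xi(\mathfrak n^jr)\ne0$. The gate is the edge of $h^+$, and $\Gamma^\circ$ is obtained by deleting the vertex of $h$. The tails over $h$ have the form $g\cdot T(\alpha x)$. Here $T$ is admissible, $g\in B'$ is the identity modulo $\mathfrak n'$, and
$$\alpha=1+\sigma s,\ s\in\mathfrak n^j\quad(j>0),\qquad\qquad\alpha=\sigma s,\ s\in U\quad(j=0).$$

A formal configuration is allowed if its underlying tails over $A$ are allowed.

In Cases II and III, we compute in $A[\sigma]$ and extend $\xi$ coefficientwise. By (3.2) and (3.3), the terms involving $\sigma$ in the tails on edges lie in $\mathfrak n^{j+1}L[\sigma]$, on which $\xi$ vanishes. The same holds for offsets, except for the direct contribution of the exceptional datum to its gate.

So $\xi(y(\bar v)-y(v))$ is independent of $\sigma$ unless the edge is a gate. Across a gate, it is a constant plus a polynomial $\pm\pi(\sigma)$, with the sign given by the direction. Explicitly,
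$$\pi=\sigma\,\xi(w_h\otimes s),\qquad\pi=\sigma\,\xi(sT'(1)),\qquad\pi=\sum_l\sigma^l\xi(s^lr_l)$$
in Case II, Case III with $j>0$, and Case III with $j=0$, respectively. Here $T=\sum r_lx^l$. The gate *descends* if $\pm\pi$ has negative leading coefficient.

For either direction, the descending allowed data are dense among all allowed data of a gate:

- In Case I, let $\Sigma=\{\lambda\in\Lambda:\xi(w_h\otimes\lambda)<0\}$. Then $\Lambda$ is covered by $\Sigma$, $\Sigma^{-1}$ and a translate of $\Sigma$. So the Euclidean closure of $\Sigma$ has an interior point.
- In Case II, the condition defines a half-space.
- In Case III, $\pi$ is not identically zero, because $R_h$ is stable under rescaling $x$. For $T$ outside a proper closed subset of the irreducible set $R_h$, the top coefficient of $\pi$ takes both signs on Euclidean open sets of $s$.

*Step 2. The smaller system.* Make $\Gamma^\circ$ a system over $A'$. On each of its legs, old or new, allow the tails of those allowed formal branches in which every gate descends away from the root. These are tails over $A'$, since $\mathfrak n^{j+1}L\subset N\otimes\mathfrak n^{j+2}$.

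This set is $B'$-stable. Indeed, the changes in Lemma 3.5 do not alter $\pi$, and in Case I they do not alter $\lambda_e$ on any gate. By the density just proved, the set is irreducible, and the tail of every formal branch is admissible.

On the group $G$ of this new system, $\xi$ is independent of $\sigma$. In Case I, it is zero there.

The induction hypothesis gives an alphabet $\mathcal W^\circ$. Choose a finite alphabet $\mathcal W$ of allowed formal data containing:

- the letters of $\mathcal W^\circ$;
- the data of a descending branch for each tail of $\mathcal W^\circ$;
- a descending datum for each gate and each direction.

By Lemma 4.2, we may enlarge $\mathcal W^\circ$ so that it consists of all letters of $\mathcal W$ on $\Gamma^\circ$ and the tails of all descending $\mathcal W$-branches.

*Step 3. Links.* A *cell* is a component of $\widetilde\Gamma$ minus the gates. It is either finite, or a universal cover of a component of $\Gamma^\circ$ with single vertices attached at some legs.

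A *link* is a directed gate in a $\mathcal W$-configuration such that it and all gates beyond it descend. We record only its direction and its two adjacent pieces, so there are finitely many links. For a link $l$, let $b_l$ be the boundary term of its initial flag, normalized so that its terminal vertex has position $0$.

Consider the cell beyond $l$. Its part over $\Gamma^\circ$ has data in $\mathcal W^\circ$, except on the leg facing $l$, where the tail is admissible. Apply (3.5) for $\Gamma^\circ$ to a large block containing that leg. Then restore the attached vertices, using the given configuration for the block and descending $\mathcal W$-branches for the added pieces. If the cell has no vertex over $\Gamma^\circ$, simply take the cell itself.

The remaining boundary consists of the flag opposite to $l$ and of links. We obtain
$$f_l\,b_l+\sum_{\mathfrak p}g_{l\mathfrak p}\,\partial\mathfrak p=\sum_{l'}m_{ll'}\,b_{l'},\tag{6.1}$$
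with $f_l$ positive and the other coefficients positive or zero. Each exponent of $m_{ll'}$ includes the crossing of exactly one descending gate. The exponents of $f_l$ include none.

*Step 4. Summation.* In Cases II and III, specialize $\sigma$ to a large power of $2$. Then $\mathcal W$ becomes an alphabet for the original system. In all three cases, $\xi$ is now smaller on every exponent of $m_{ll'}$ than on every exponent of $f_l$. In Cases II and III, the gap is as large as we wish.

Put $M=(m_{ll'}/f_l)$. There is therefore a neighborhood $\Omega$ of $z$ with two properties. At its finite points, $M$ has spectral radius less than one. At its infinite points $\infty\xi'$, the non-zero entries of $M$ have negative $\xi'$-degree.

Solve (6.1) using $(1-M)^{-1}=\sum M^r$. Clear denominators by multiplying by $\det(1-M)$ and a large power of $\prod f_l$. At an infinite point, $\det(1-M)$ has initial form $1$, and each non-zero entry of $(1-M)^{-1}$ has the initial form of a partial sum. Thus, for every $z'\in\Omega$ and every link $l$, we get
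$$f\,b_l+\sum g_{\mathfrak p}\,\partial\mathfrak p=0,\tag{6.2}$$
where $f$ is $z'$-positive and the $g_{\mathfrak p}$ are $z'$-positive or zero.

*Step 5. Arbitrary blocks.* Let $\beta$ be a block for the specialized alphabet. Lift it to a formal configuration, using $\mathcal W$ near its boundary. Elsewhere in $\beta$, take $s=0$, except in Case III with $j=0$, where we take $s$ inverse to the chosen power of $2$. Continue outside $\beta$ with data in $\mathcal W$, so that all gates far from $\beta$ descend away from it.

Close the finitely many cells meeting a large neighborhood of $\beta$ as in Step 3. Multiply the relations so that their coefficients $f$ agree, and add them. The gates between these cells cancel. This expresses $f\partial\beta+\sum g_{\mathfrak p}\partial\mathfrak p$ as a combination of the $b_l$ with coefficients positive or zero. Specialize and apply (6.2). ∎

*Proof of Theorem 3.3.* We use induction on the number of edges, for all Artin rings at once. Vertices with three legs can be discarded.

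Suppose that a vertex has two legs. Delete it, so that its edge becomes a leg. Allow on this leg the tails of all allowed branches. This set is irreducible, and it is $B$-stable by Lemma 3.5. Take an alphabet for the smaller system, choose branches realizing its tails, and enlarge it as in Step 2 above. A block of the original system can be enlarged to contain every adjacent copy of the deleted vertex. We then obtain its relation from that of the smaller system by reattaching these vertices.

If every vertex has at most one leg, Propositions 5.1 and 6.1 cover all points of $\overline{G^\vee}$. Lemma 4.3 completes the proof. ∎

## 7. Realizability via splitting of legs

In this section, we prove Theorem 2.2. The essential point is that the required order of approximation does not depend on the cover.

We may pass to a cover without loops. After a translation, we may also replace $\mathbb T$ by the subtorus spanned by the slopes. The slopes of the legs then span $N_{\mathbb Q}$, because a bounded harmonic function on $\Gamma$ is constant. We may assume that $\Gamma$ has an edge, since otherwise (3.1) is already a realization.

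Let $\Gamma'$ be a finite connected cover, and let $q_e\in K$ have valuation $\ell_e$. Plumbing by $z_hz_{\bar h}=q_e$ gives a Mumford curve $C$ with points marked by the legs. It is covered by the affinoids
$$C_v=\{\,|z_h|\ge|q_e|^{1/2}\text{ for every flag }h\ni v\text{ on an edge }e\,\}.$$
They meet in the circles $C_e=\{|z_h|=|q_e|^{1/2}\}$. Orient the edges.

**Lemma 7.1.** *There are a real number $c>0$ and an integer $m$, depending only on $\Gamma$, with the following property. The integer $m$ is unchanged if all lengths are rescaled.*

*Fix a leg of $\Gamma$, and let $g_e$ be functions on the circles $C_e$ with $|g_e|<e^{-c}$. Then there are meromorphic functions $\varphi_v$ on $C_v$ such that*
$$1+\varphi_v=(1+g_e)(1+\varphi_{\bar v})\quad\text{on }C_e.$$
*They have poles only at the lifts of the leg, of order at most $m$, and $|\varphi_v|<1$ outside the open residue discs of these points.*

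*Proof.* Let $\omega\ne0$ be a holomorphic differential on $C$. On the skeleton, put $\psi=\operatorname{val}(\omega/d\log z_h)$. This function is continuous, and it is concave on each edge.

At a vertex, the reduction of $\omega$ has no poles outside the three punctures. So the outgoing slopes of $\psi$ sum to at most $1$. The slopes on legs are positive.

Normalize $\omega$ so that $\min\psi=0$. By concavity, each outgoing slope at $v$ is at least $-\psi(v)/\ell_{\min}$. So each is at most $1+2\psi(v)/\ell_{\min}$, and
$$\psi(\bar v)\le\psi(v)+\ell_{\max}\big(1+2\psi(v)/\ell_{\min}\big).$$
A vertex with $\psi=0$ is joined to a lift of our leg by a path with fewer edges than $\Gamma$ has vertices. At this lift, we obtain bounds $\psi\le c$ and slope $\le m$ which depend only on $\Gamma$. The bound $c$ scales with the lengths, and $m$ does not change. Writing $\omega=\sum b_jz^j\,dz/z$ there, we conclude that
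$$|b_j|\ge e^{-c}\quad\text{for some }1\le j\le m.\tag{7.1}$$

Consider families $\varphi_v$ which are sums of holomorphic functions and of principal parts of order at most $m$ at the lifts of the leg. Give them the maximum of the sup norms and the coefficient norms. Put $(\delta\varphi)_e=\varphi_v-\varphi_{\bar v}$. We claim that every cochain $g$ equals $\delta\varphi$ with $|\varphi|\le e^c|g|$.

The negative and positive parts of the Laurent series of $g_e$ extend to the two adjacent affinoids. On the other circles, their norms are smaller by a factor $|q_e|^{1/2}$. By iteration, $g$ is the sum of a holomorphic coboundary and a constant cochain, with no increase of norm.

Every flow $a\in H_1(\Gamma',K)$ is the system of residues of a unique holomorphic differential $\omega_a$ [MD]. The pairing
$$\langle a,g\rangle=\sum_e\operatorname{Res}_e(g_e\omega_a)$$
kills holomorphic coboundaries, and it is the usual pairing on constant cochains. By the residue theorem and (7.1), for every $a$ there is a principal part $\pi$ of norm one with $|\langle a,\delta\pi\rangle|\ge e^{-c}|a|$.

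By the Smith normal form over the valuation ring, $\langle\cdot,g\rangle=\langle\cdot,\delta\pi\rangle$ for some $\pi$ with $|\pi|\le e^c|g|$. The constant cochain equivalent to $g-\delta\pi$ then pairs trivially with all flows. So it is the coboundary of constants with the same bound. This proves the claim.

Finally, solve $\delta\varphi^0=g$ and $(\delta\varphi^{r+1})_e=g_e\varphi^r_{\bar v}$. The sum $\varphi=\sum\varphi^r$ converges and has the required properties. ∎

*Proof of Theorem 2.2.* Let $k>m$ be even. Divide all lengths and all points $p(v)$ by $k$, keeping the slopes. Let $c$ and $\ell_{\min}$ refer to this rescaled curve, and choose $\rho$ with $\rho\ell_{\min}>2c$.

Apply Corollary 3.4 over
$$A=\mathbb Q(i)[\tau_e: e\text{ an edge of }\Gamma]/(\tau_e)_e^{\rho},$$
with $R_h=\{0\}$ on every leg. We get a cover $\Gamma'$ with letters, tails and positions. Normalize one position to be zero. The components of all positions in $N\otimes\Lambda\otimes\mathbb Q$ then lie in $N\otimes\Lambda\subset\mathbb T(K)$.

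Lift the elements of $A$ to polynomials of degree less than $\rho$, and substitute $\tau_e=t^{\ell_e}$. This defines the $q_e\in K$ and hence the curve $C$. Let $f_v$ be $t^{p(v)}$ times the map (3.1), with $y=y(v)$. The exponential converges on $C_v$, because the coefficient of $x^j$ in a tail on $e$ is divisible by $\tau_e^j$.

The coefficient of $x^j$ in the error in (3.3) has valuation at least $\max(j\ell_e,\rho\ell_{\min})$. So this error has valuation at least $\rho\ell_{\min}/2$ on $C_e$. The error in (3.4) has valuation at least $\rho\ell_{\min}$. Thus, up to signs, $f_v/f_{\bar v}$ is the exponential of a function of valuation greater than $c$.

Choose legs whose slopes $w_1,\dots,w_n$ form a basis of $N_{\mathbb Q}$. Since $k$ is even, we can write
$$(f_v/f_{\bar v})^k=\prod_j\big(1+g_e^{(j)}\big)^{-w_j},\qquad|g_e^{(j)}|<e^{-c}.$$
Apply Lemma 7.1 to $g^{(j)}$ and the $j$-th leg. The maps
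$$f_v^k\prod_j\big(1+\varphi_v^{(j)}\big)^{w_j}$$
glue to a meromorphic map on $C$, which is rational because $C$ is proper.

On the bounded part of the skeleton, this map tropicalizes to the dilation by $k$ of the cover of the original curve. On the residue disc of a chosen leg, it is a unit times $\big(z^k(1+\varphi_v^{(j)})\big)^{w_j}$. Since $k>m$, the function in parentheses is holomorphic and has exactly $k$ zeros in the disc. The tree spanned by these zeros is a splitting of the leg. The other legs are unchanged. ∎

## 8. Density of realizable tropical curves

In this section, we approximate curves of arbitrary valence by trivalent ones.

**Theorem 8.1.** *Let $\Gamma$ be any parametrized tropical curve. There are $a_1,\dots,a_r\in N$ with the following property. For every small $\delta\in V_{>0}$, some effective algebraic $1$-cycle in $\mathbb T$ has tropicalization equal to a positive multiple of $\sum_j([\Gamma]+\delta a_j)$ outside an $O(\delta)$-neighborhood of the points $p(v)$. In particular, the support of $[\Gamma]$ is a Hausdorff limit of tropicalizations.*

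*Proof.* By adding legs of slope zero, we may assume that every vertex has valence at least three. Let $I$ be the set of flags at a vertex $v$, and put $m=|I|$.

Fix a rooted binary tree with $m$ legs and edges of length one. Let $d(\cdot,\cdot)$ be the depth at which two legs separate. Each bijection $\gamma$ from $I$ to its legs determines, by balancing, a trivalent tropical tree $\Gamma_\gamma$ with its root at the origin. We disregard the root as a vertex. The leg $h$ of $\Gamma_\gamma$ lies on the line
$$y_h(\gamma)+\mathbb Rw_h,\qquad y_h(\gamma)=\sum_{h'\ne h}d(\gamma h,\gamma h')\,w_{h'}.$$

Introduce independent variables $X_h$. By symmetry,
$$\sum_\gamma\prod_{h'\ne h}X_{h'}^{d(\gamma h,\gamma h')}=S\big((X_{h'})_{h'\ne h}\big)$$
for one symmetric polynomial $S$ in $m-1$ variables. For $J\subsetneq I$, let $S_J$ be $S$ evaluated at $(X_h)_{h\in J}$, with the remaining arguments equal to $1$. Write
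$$\prod_{J\subsetneq I}S_J^{(-1)^{m-1-|J|}}=\frac{\mu_v}{\nu_v},$$
where $\mu_v$ and $\nu_v$ collect the factors with positive and negative exponents.

On putting $X_h=1$, the factors for $J$ and $J\cup\{h\}$ cancel, and only $S_{I\setminus h}$ remains. After substituting $X_h=X^{w_h}$, we therefore have positive elements of $\mathbb Z[N]$ satisfying
$$\nu_v\sum_\gamma X^{y_h(\gamma)}\equiv\mu_v\pmod{X^{w_h}-1}\quad\text{for all }h\in I.$$

Put $\mu=\prod_v\mu_v=\sum_jX^{a_j}$. For each $\gamma$ and each monomial $X^a$ of $\nu_v\mu/\mu_v$, counted with multiplicity, place a copy of $\delta\Gamma_\gamma$ at $p(v)+\delta a$.

Along an edge $e$ of $\Gamma$, the legs coming from its two ends now lie on the same multiset of lines. For small $\delta$, we can join them in pairs by edges of length $\ell_e+O(\delta)$. This gives finitely many trivalent curves. Their total cycle equals $\sum_j([\Gamma]+\delta a_j)$ outside an $O(\delta)$-neighborhood of the vertices. Apply Corollary 2.3 to each non-constant one and take a common multiple. ∎
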